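\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\dom}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\stackrel{w}{\to}}
\newcommand{\reg}{\partial_{\rm r}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
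\DeclareMathOperator{\supp}{supp}

\title{The possible numerical ranges in a separable Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the convex subsets of $\C$ that are numerical ranges of bounded, or closed unbounded, operators in a separable Hilbert space. The characterization consists of a topological condition and a positivity condition on finite matrices formed from the tangents of the set. It rests on weakly null sequences, which account for the boundary points that finite-dimensional models lose in the limit. As an application we find the exact smoothness threshold: all ovals whose curvature is positive with modulus of continuity $\omega$ are numerical ranges if and only if $\omega$ satisfies the Dini condition. Every compact convex set with real-analytic boundary is a numerical range, but some with $C^\infty$ boundary are not.
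\end{abstract}

\maketitle

\section{Introduction}

This paper is about the converse of the Toeplitz--Hausdorff theorem: \emph{which convex sets are numerical ranges of operators in a separable Hilbert space?} We give a necessary and sufficient condition, valid for bounded and unbounded sets, and we use it to determine how smooth a convex curve must be to guarantee that the closed region it bounds is a numerical range.

The question goes back at least to the 1970s; see the monograph \cite{WG} for background. Without separability it is trivial, because the diagonal operator in $l^2(W)$ has numerical range $W$. With separability a counting argument already excludes some convex sets, see Pollack \cite{Po}. Radjabalipour and Radjavi \cite{RR} realized every bounded convex set $W$ for which $W\setminus\inter W$ is a countable union of points and conic arcs, and Agler \cite{Ag} studied the geometric and topological restrictions that separability imposes. For matrices the problem was solved by Helton and Spitkovsky \cite{HS}, but only special algebraic curves occur there. To our knowledge no general criterion was available, nor a theorem realizing all ovals of any given smoothness class.

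The difficulty lies in a passage to the limit. Every compact convex set is a limit of polygons, and so of numerical ranges of diagonal matrices. However, the vectors that attain the vertices tend weakly to zero, and the limit operator attains only countably many extreme points. B\"ogli, Marletta and Tretter \cite{BMT} showed that the essential numerical range $W_{\!e}(T)$, which they defined for unbounded operators through weakly null sequences, captures the spurious limits of \emph{eigenvalues} of finite-dimensional compressions. A similar phenomenon occurs for \emph{boundary points}. An extreme point can be lost in the limit only if its vectors escape entirely into the essential numerical range, and a fixed overlap with one vector prevents this. Since the tangents of the set determine the operator on such vectors once their Gram matrix is known, the overlap can be expressed without any reference to an operator.

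Section~\ref{sec:bd} makes this precise and introduces \emph{coherent} sets of boundary points. Section~\ref{sec:char} contains the characterization, Theorem~\ref{thm:main}. Like Agler's interpolation theorem for the bidisk, see \cite{AM}, it is a semidefinite condition and not a pointwise geometric test. The last two sections show that it can be decided in concrete cases. In Section~\ref{sec:dini} we prove that positive Dini continuous curvature suffices (Theorem~\ref{thm:dini}). In Section~\ref{sec:sharp} we prove that no weaker modulus of continuity does (Theorem~\ref{thm:sharp}), and that the curvature may not be allowed to vanish on large sets (Example~\ref{ex:smooth}).

Some ingredients are borrowed. For bounded operators, Lemma~\ref{lem:weak} is the argument behind Lancaster's theorem \cite{La}, and we claim no novelty for the topological restriction that follows from it, comp.\ \cite{RR,Ag}. The matrices in \eqref{eq:kraus} are those of Kraus' criterion for matrix convexity \cite{Kr}. The entrywise geometric series used twice below are complete Pick kernels \cite{AM}. Lemma~\ref{lem:factor} is a version of Peller's estimate for second divided differences \cite{Pe}, proved by the sampling method of \cite{AP}.

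Throughout, Hilbert spaces are complex and separable, and $W(T):=\{\langle Tx,x\rangle: x\in\dom(T),\ \|x\|=1\}$. For a closed convex set $K\subset\C$ we denote by $\cA(K)$ the cone of real affine functions $\ell(\zeta)=\alpha+\beta\re\zeta+\gamma\im\zeta$ that are non-negative on $K$. For bounded $S$ we put $\ell(S):=\alpha+\beta\re S+\gamma\im S$. We write $A\succeq B$ if the matrix $A-B$ is positive semidefinite, $A\circ B$ for the entrywise product, and $\one$ for the matrix with all entries $1$. Schur's theorem, that $A,B\succeq0$ implies $A\circ B\succeq0$, is used without comment. Divided differences are denoted by $f[s,t]$ and $f[s,t,t']$. A modulus of continuity $\omega$ is always concave and non-zero; it is \emph{Dini} if $\int_0^1\omega(r)\,{\rm d}r/r<\infty$.

\section{Boundary points and the essential numerical range}\label{sec:bd}

Following \cite[Definition~2.1]{BMT}, and \cite{FSW} in the bounded case, let
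\[
W_{\!e}(T):=\big\{\lambda\in\C:\exists\,(y_n)\subset\dom(T),\ \|y_n\|=1,\ y_n\wto0,\ \langle Ty_n,y_n\rangle\to\lambda\big\}\subset\overline{W(T)}.
\]

\begin{lemma}\label{lem:weak}
Let $T$ be closed and let $z$ be an extreme point of $\overline{W(T)}$. Suppose that $x_n\in\dom(T)$ are unit vectors with $\sup_n\|Tx_n\|<\infty$ and $\langle Tx_n,x_n\rangle\to z$. If $(x_n)$ is not weakly null, then $z\in W(T)$.
\end{lemma}

\begin{proof}
The graph of $T$ is weakly closed. Hence, along a subsequence, $x_n\wto x\ne0$ and $Tx_n\wto Tx$. For $y_n:=x_n-x$ we obtain
\[
\|y_n\|^2\to1-\|x\|^2,\qquad \langle Ty_n,y_n\rangle\to z-\langle Tx,x\rangle .
\]
If $\|x\|=1$, then $y_n\to0$ and $z=\langle Tx,x\rangle$. Otherwise $\langle Ty_n,y_n\rangle/\|y_n\|^2$ converges to some $\lambda\in W_{\!e}(T)$, and $z=\|x\|^2\mu+(1-\|x\|^2)\lambda$ with $\mu:=\langle Tx,x\rangle/\|x\|^2\in W(T)$. Since $z$ is extreme, $z=\mu$.
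\end{proof}

Let $K\subset\C$ be closed and convex. We call $z\in\partial K$ \emph{regular} if $K$ has exactly one supporting line at $z$, the \emph{tangent}, and this line meets $K$ only in $z$. The set of regular points is denoted by $\reg K$. The rest of $\partial K$ is covered by countably many corners and countably many edges, i.e.\ maximal segments, rays or lines in $\partial K$. The extreme points of $K$ form a closed set, and all but countably many of them are regular.

For $z,w\in\reg K$ with non-parallel tangents, let $Z(z,w)$ be the point where the tangents meet, and put $Z(z,z):=z$. Given a finite set $F$ of such points and an affine function $\ell$, we write $\ell(Z)$ for the matrix $(\ell(Z(z,w)))_{z,w\in F}$.

\begin{definition}\label{def:coh}
A set $E\subset\reg K$ with pairwise non-parallel tangents is \emph{coherent} for $K$, with constant $C\ge1$, if for every finite $F\subset E$ there is a matrix $G=(G_{zw})_{z,w\in F}$ such that
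\begin{equation}\label{eq:coh}
G\succeq\one,\qquad G_{zz}\le C\ \ (z\in F),\qquad G\circ\ell(Z)\succeq0\ \ (\ell\in\cA(K)).
\end{equation}
\end{definition}

\begin{rem}\label{rem:coh}
i) Single regular points are coherent, and so are subsets of coherent sets. Coherence is invariant under maps $\zeta\mapsto a\zeta+b$ with $a\ne0$.

ii) The inequality $G\succeq\one$ holds if and only if $G$ is the Gram matrix of vectors $x_z$ for which there is a vector $e$ with $\|e\|\le1$ and $\langle x_z,e\rangle=1$ for all $z$.

iii) For $G\succeq0$, the affine functions $\ell$ with $G\circ\ell(Z)\succeq0$ form a closed convex cone containing $1$. By the Farkas lemma, if this cone contains a family $(\ell_i)$ and $K':=\bigcap_i\{\ell_i\ge0\}\ne\emptyset$, then it contains $\cA(K')$.
\end{rem}

The next lemma allows us to cut off the part of $K$ that is far from $E$.

\begin{lemma}\label{lem:cut}
Let $E$ be coherent for $K$ with constant $C$, let $\ell_*\in\cA(K)$, and let $R>0$ satisfy $R\ge2C\sup_E\ell_*$. Then the matrices in \eqref{eq:coh} can be chosen, with $2C$ in place of $C$, so that in addition $G\circ\ell_*(Z)\preceq R\,G$.
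\end{lemma}

\begin{proof}
Let $G$ satisfy \eqref{eq:coh}. Then $P:=R^{-1}G\circ\ell_*(Z)\succeq0$ has entries of modulus at most $1/2$. The entrywise series $G_1:=\one+P+P\circ P+\cdots$ satisfies $G_1\succeq\one$ and has diagonal entries at most $2$. So $G\circ G_1$ satisfies \eqref{eq:coh} with constant $2C$, and
\[
R^{-1}\,G\circ G_1\circ\ell_*(Z)=G_1\circ P=G_1-\one\preceq G_1\preceq G\circ G_1. \qedhere
\]
\end{proof}

It is often convenient to label supporting lines by their slope. For $t\in\R$ let
\[
h(t):=\sup_{\zeta\in K}(\re\zeta+t\im\zeta),\qquad \ell_t(\zeta):=h(t)-\re\zeta-t\im\zeta .
\]
Where $h$ is finite near $t$, the face $\Phi_t:=K\cap\{\ell_t=0\}$ consists of the points of the line $\ell_t=0$ with imaginary part in $[h'(t-),h'(t+)]$. If $h$ is differentiable at $t$, then $\Phi_t$ is a single point $z(t)$. The lines $\ell_t=0$ and $\ell_{t'}=0$ meet at height $h[t,t']$. Hence, for regular $z(t)$ and $z(t')$,
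\begin{equation}\label{eq:kraus}
\ell_s\big(Z(z(t),z(t'))\big)=h(s)-h(t)-(s-t)h[t,t']=(s-t)(s-t')\,h[s,t,t'].
\end{equation}

\section{Characterization of numerical ranges}\label{sec:char}

\begin{theorem}\label{thm:main}
Let $W\subset\C$ be non-empty and convex, and let $K:=\overline W$. Then $W=W(T)$ for a closed densely defined operator $T$ in a separable Hilbert space if and only if
\begin{enumerate}
\item[\rm(a)] $W$ is an $F_\sigma$ set, and
\item[\rm(b)] $W\cap\reg K$ is a countable union of sets that are coherent for $K$.
\end{enumerate}
If $W$ is bounded, then $T$ can be chosen bounded.
\end{theorem}

Sufficiency is proved in two steps. We first build an operator that attains a given coherent set. Then we remove the unwanted boundary points that this operator may also attain.

\begin{prop}\label{prop:attain}
If $E\ne\emptyset$ is bounded and coherent for $K$, then there is a bounded operator $S$ with $E\subset W(S)\subset K$.
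\end{prop}

\begin{proof}
As $K$ has an extreme point, it contains no line. So there are $m_1,m_2\in\cA(K)$ such that $1,m_1,m_2$ is a basis of the affine functions. Let $E_0$ be a countable dense subset of $E$. Apply Lemma~\ref{lem:cut} with $\ell_*=m_1+m_2$ to finite sets exhausting $E_0$. A diagonal argument gives a kernel $G$ on $E_0\times E_0$ and constants $C$, $R$ such that, on all finite subsets, \eqref{eq:coh} holds and
\begin{equation}\label{eq:bdd}
0\preceq G\circ m_i(Z)\preceq R\,G,\qquad i=1,2.
\end{equation}
Let $H$ be the Hilbert space spanned by vectors $x_z$, $z\in E_0$, with $\langle x_z,x_w\rangle=G_{zw}$. By \eqref{eq:bdd} and linearity, for every real affine $\ell$ there is a bounded selfadjoint operator $A_\ell$ with $\langle A_\ell x_z,x_w\rangle=G_{zw}\,\ell(Z(z,w))$. Put $S:=A_{\re}+\I A_{\im}$. Then $\ell(S)=A_\ell\ge0$ for $\ell\in\cA(K)$, so $W(S)\subset K$. Moreover, $\langle Sx_z,x_z\rangle=z\|x_z\|^2$ for $z\in E_0$.

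Since $G\succeq\one$, there is $e\in H$ with $\langle x_z,e\rangle=1$ for all $z\in E_0$. Let $z\in E$ and $E_0\ni z_n\to z$. The unit vectors $x_{z_n}/\|x_{z_n}\|$ have scalar product at least $C^{-1/2}$ with $e$, so they are not weakly null. The point $z$ is extreme in $K$, hence in $\overline{W(S)}$, and Lemma~\ref{lem:weak} gives $z\in W(S)$.
\end{proof}

\begin{prop}\label{prop:trim}
Let $S$ be bounded in $H$, let $K:=\overline{W(S)}$, and let $\emptyset\ne E\subset W(S)\cap\reg K$. Then there is a bounded operator $S'$ with
\[
E\subset W(S')\subset\inter K\cup\conv\overline E .
\]
\end{prop}

\begin{proof}
The set on the right is convex. Splitting $E$ into four parts, rotating, and taking an orthogonal sum, we may assume that $E=\{z(t):t\in J\}$ with $J\subset[-1,1]$. Put $L(t):=\ell_t(S)\ge0$ and $B:=\im S$. For $t\in J$ choose a unit vector $x_t$ with $\langle Sx_t,x_t\rangle=z(t)$; then $L(t)x_t=0$.

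\emph{A new parameter.} Let $\cN$ be the countable set of points in $[-1,1]$ where $h$ is not differentiable; it is disjoint from $J$. The functions $t\mapsto h[s,t]$ are non-decreasing and uniformly bounded. With summable weights $\eps_s>0$ define
\[
u(t):=t+\sum_{s\in\cN}\eps_s\,h[s,t]\quad(t\in J),\qquad U:=\overline{u(J)} .
\]
By monotonicity there are bounded Lipschitz functions $\tau$ and $b_s$ on $\R$ with $\tau(u(t))=t$ and $b_s(u(t))=h[s,t]$ for $t\in J$.

Let $p\in U$ and $s:=\tau(p)$. Then $p=\lim u(t_n)$ for a sequence $t_n\to s$ in $J$ that is constant or strictly monotone. In particular, $\tau$ is at most three-to-one on $U$. The points $z(t_n)$ converge to an extreme point $z_p\in\overline E\cap\Phi_s$ of $K$. If $s\in\cN$, then
\begin{equation}\label{eq:zp}
\im z_p=h'(s\pm)=b_s(p),
\end{equation}
where the sign is the side from which $t_n$ approaches $s$.

\emph{The operator.} Let $\cH:=H\otimes H^1(\R)$ be the Sobolev space of $H$-valued functions, and let $\kappa_p$ be the reproducing kernel of $H^1(\R)$, so that $\langle f,x\otimes\kappa_p\rangle=\langle f(p),x\rangle$. Let $S'$ be the compression of $S\otimes I$ to the closed span $\cH'$ of the vectors $x_t\otimes\kappa_{u(t)}$, $t\in J$. Then $E\subset W(S')\subset K$. A function $f\in\cH$ is orthogonal to $\cH'$ if
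\begin{equation}\label{eq:perp}
\langle f(u(t)),x_t\rangle=0,\qquad t\in J.
\end{equation}
This holds if $f$ vanishes on $U$, and also if $f=L(\tau(\cdot))g$ with $g\in\cH$.

Let $v\in\cH'$ be a unit vector with $\langle S'v,v\rangle\in\partial K$. We must show that this point lies in $\conv\overline E$. Choose a non-zero $\ell\in\cA(K)$ vanishing at it, and put $\Phi:=K\cap\{\ell=0\}$. Then $(\ell(S)\otimes I)v=0$.

\emph{The support of $v$.} The set $U_0:=\{p\in U:\Phi_{\tau(p)}\cap\Phi\ne\emptyset\}$ is finite. Indeed, the slopes $s$ with $\Phi_s\cap\Phi\ne\emptyset$ form at most two closed intervals. If one of these slopes lies in $J$, then $\Phi$ is a regular point and there is no other such slope. So $\tau(U)=\overline J$ contains only endpoints of these intervals.

For $p\in U\setminus U_0$ we have $\ell_{\tau(p)}+\ell>0$ on $K$, so $M(p):=L(\tau(p))+\ell(S)$ is invertible. Let $f\in\cH$ have compact support disjoint from $U_0$. Choose $\chi\in C_0^\infty(\R)$ that equals $1$ on $U\cap\supp f$ and is supported where the Lipschitz function $M$ is invertible. Then $g:=\chi M^{-1}f\in\cH$ and
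\[
f=L(\tau(\cdot))g+\ell(S)g+(1-\chi)f .
\]
All three terms are orthogonal to $v$. Such $f$ are dense among the functions in $\cH$ that vanish on $U_0$. Therefore
\[
v=\sum_{p\in U_0}y_p\otimes\kappa_p\qquad\text{with }\ y_p\in\ker\ell(S).
\]

\emph{The coefficients of $v$.} Fix $p\in U_0$ with $y_p\neq0$, let $s:=\tau(p)$, and let $\chi\in C_0^\infty(\R)$ equal $1$ at $p$ and $0$ on $U_0\setminus\{p\}$. Testing $v$ against $\chi L(\tau(\cdot))y$, $y\in H$, gives $L(s)y_p=0$. Thus $\langle Sy_p,y_p\rangle/\|y_p\|^2\in\Phi_s$, and we claim that this point is $z_p$. This is clear if $s\notin\cN$. If $s\in\cN$, then
\[
(t-s)(h[s,t]-B)y_p=L(t)y_p\perp x_t,\qquad t\in J.
\]
So $f:=\chi\,(b_s-B)y_p$ satisfies \eqref{eq:perp}. Hence $\langle By_p,y_p\rangle=b_s(p)\|y_p\|^2$, and the claim follows from \eqref{eq:zp}.

Finally, the compression $S_\Phi$ of $S$ to $\ker\ell(S)$ has its numerical range in the segment $\Phi$, so it is an affine function of a selfadjoint operator. Since $z_p$ is an endpoint of $\Phi$, we get $S_\Phi y_p=z_py_p$. So $v$ is a sum of eigenvectors of the normal operator $S_\Phi\otimes I$ with eigenvalues in $\overline E$, and $\langle S'v,v\rangle\in\conv\overline E$.
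\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
\emph{Necessity.} Let $W=W(T)$ and let $(e_j)$ be an orthonormal basis. For $j,m\in\N$ let $E_{j,m}$ be the set of extreme points $z$ of $K$ for which there is a unit vector $x\in\dom(T)$ with
\[
\langle Tx,x\rangle=z,\qquad\|Tx\|\le m,\qquad|\langle x,e_j\rangle|\ge1/m .
\]
By Lemma~\ref{lem:weak}, $\overline{E_{j,m}}\subset W$. The set $W$ is the union of these closed sets, of $\inter K$, and of countably many intervals in the edges of $K$. This proves (a).

For (b) it suffices to show that every set $E\subset E_{j,m}\cap\reg K$ with pairwise non-parallel tangents is coherent. For $z\in E$ rescale the vector above to $x_z$ with $\langle x_z,e_j\rangle=1$. Then $G_{zw}:=\langle x_z,x_w\rangle$ satisfies $G\succeq\one$ and $G_{zz}\le m^2$. Let $q_\ell$ be the symmetric form on $\dom(T)$ with $q_\ell[x,x]=\ell(\langle Tx,x\rangle)$ for $\|x\|=1$. It depends linearly on $\ell$ and is non-negative for $\ell\in\cA(K)$.

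Let $z\ne w$, and let $m_z,m_w\in\cA(K)$ define the tangents at $z,w$. Since $q_{m_z}[x_z,x_z]=q_{m_w}[x_w,x_w]=0$, the Cauchy--Schwarz inequality gives $q_{m_z}[x_z,x_w]=q_{m_w}[x_z,x_w]=0$. Every affine function has the form $\ell=\ell(Z(z,w))+am_z+bm_w$. Hence
\[
q_\ell[x_z,x_w]=G_{zw}\,\ell(Z(z,w)).
\]
This also holds for $z=w$, and so $G\circ\ell(Z)\succeq0$ for $\ell\in\cA(K)$.

\emph{Sufficiency.} By (a), $W$ is a countable union of compact sets. Intersecting them with the sets in (b), we write $W\cap\reg K=\bigcup_nE_n$ with bounded coherent sets $E_n$ such that $\overline{E_n}\subset W$. Proposition~\ref{prop:attain} gives $S_n$ with $E_n\subset W(S_n)\subset K$. The points of $E_n$ are extreme in $\overline{W(S_n)}$, so all but countably many are regular for this set. If any are, Proposition~\ref{prop:trim} gives a bounded operator $S_n'$ that attains them and satisfies
\[
W(S_n')\subset\inter K\cup\conv\overline{E_n}\subset W .
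\]
What remains of $W$ lies in the union of $\inter K$, countably many intervals in $W$ and countably many points of $W$. It is therefore contained in the convex hull of a countable set $D\subset W$.

Let $T$ be the orthogonal sum of all $S_n'$ and of the scalars in $D$, with its maximal domain. Then $T$ is closed and densely defined, and $W\subset W(T)$ by convexity. If $W$ is bounded, the summands have norm at most $2\sup_{\zeta\in W}|\zeta|$, so $T$ is bounded.

Conversely, every $z\in W(T)$ is a countable convex combination of points $w_n\in W$ with positive weights. If $z\notin W$, then $W$ lies in a closed half-plane bounded by a line through $z$, and all $w_n$ lie on that line. But $W$ meets the line in an interval that lies strictly on one side of $z$, a contradiction. Hence $W(T)=W$.
\end{proof}

\section{Application I: Dini-smooth boundaries}\label{sec:dini}

We call $z\in\partial K$ a \emph{Dini point} if, near $z$, the boundary is a $C^2$ arc whose curvature is non-zero and has a Dini modulus of continuity.

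\begin{theorem}\label{thm:dini}
Let $W\subset\C$ be non-empty and convex, and suppose that all but countably many points of $W\cap\reg\overline W$ are Dini points. Then $W$ is the numerical range of a closed densely defined operator in a separable Hilbert space, bounded if $W$ is bounded, if and only if $W$ is an $F_\sigma$ set.
\end{theorem}

A real-analytic arc is either straight or has isolated zeros of curvature. This gives the following special case.

\begin{corollary}
Every non-empty compact convex set whose boundary consists of countably many points and open real-analytic arcs is the numerical range of a bounded operator in a separable Hilbert space. This applies to the sets $\{x+\I y:|x|^p+|y|^p\le1\}$ for all $p\ge1$.
\end{corollary}

The proof of Theorem~\ref{thm:dini} needs a factorization of second divided differences in which the outer factors do not depend on the middle variable.

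\begin{lemma}\label{lem:factor}
Let $h$ be real and $C^2$ near $0$, with $h''(0)=2$ and with $h''$ Dini continuous. Then there are $\delta>0$, vectors $a(t)$ and selfadjoint operators $r(s)$ in a Hilbert space such that, for $s,t,t'\in[-\delta,\delta]$,
\[
h[s,t,t']=1+\langle r(s)a(t),a(t')\rangle,\qquad\|r(s)\|\le1,\qquad\|a(t)\|^2\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
First let $f$ be entire of exponential type at most $\sigma$, and real and bounded on $\R$. Put $t_j:=\pi j/\sigma$ and
\[
a_\sigma(t):=\Big(\frac{\sin(\sigma t-\pi j)}{\sigma t-\pi j}\Big)_{j\in\mathbb Z},
\]
which is a unit vector in $l^2(\mathbb Z)$. In each of $t$ and $t'$, the function $f[s,t,t']$ is of type at most $\sigma$ and square integrable. The sampling theorem therefore gives
\[
f[s,t,t']=\langle r_f(s)a_\sigma(t),a_\sigma(t')\rangle,\qquad r_f(s):=(f[s,t_j,t_k])_{j,k\in\mathbb Z},
\]
provided that the real symmetric matrix $r_f(s)$ is bounded. With $g:=f[s,\cdot\,]$, its off-diagonal entries are $(g(t_j)-g(t_k))/(t_j-t_k)$ and its diagonal entries are $g'(t_j)$. By Hilbert's inequality, the matrix $(1/(t_j-t_k))_{j\ne k}$ has norm at most $\sigma$. With Bernstein's inequality this yields
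\begin{equation}\label{eq:rf}
\|r_f(s)\|\le2\sigma\|f'\|_\infty+\tfrac12\|f''\|_\infty\le3\sigma^2\|f\|_\infty .
\end{equation}

Now let $\omega$ be a Dini modulus for $h''$ and put $\varphi(t):=h(t)-h(0)-h'(0)t-t^2$. Fix a real $\chi\in C_0^\infty(-2,2)$ that equals $1$ on $[-1,1]$, and let $\varphi_\delta(t):=\delta^{-2}\chi(t)\varphi(\delta t)$. Below, $c$ denotes constants independent of $\delta$. We have $\|\varphi_\delta\|_\infty\le c\,\omega(\delta)$. For $\rho\le1$, the modulus of continuity of $\varphi_\delta''$ at $\rho$ is at most $c(\omega(\delta\rho)+\rho\,\omega(\delta))\le2c\,\omega(\delta\rho)$, by concavity.

Jackson's theorem \cite[Ch.~V]{Ti} approximates $\varphi_\delta$ uniformly by real entire functions of type $2^n$ with error at most $c\,4^{-n}\omega(\delta2^{-n})$. Taking differences, we get $\varphi_\delta=\sum_{n\ge0}f_n$ with $f_n$ of type at most $2^n$ and
\[
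3\cdot4^n\|f_n\|_\infty\le w_n:=c\,\omega(\delta2^{-n}).
\]
By the Dini condition, $\sum_nw_n\le1/2$ for small $\delta$. The series converges in $C^2$ by Bernstein's inequality. For $s,t,t'\in[-\delta,\delta]$ we have $h[s,t,t']=1+\varphi_\delta[s/\delta,t/\delta,t'/\delta]$. In view of \eqref{eq:rf}, we can take
\[
a(t):=\bigoplus_n\sqrt{w_n}\,a_{2^n}(t/\delta),\qquad r(s):=\bigoplus_nw_n^{-1}r_{f_n}(s/\delta). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:dini}}]
Let $K:=\overline W$. By Theorem~\ref{thm:main} and the Lindel\"of property, it suffices to show that every Dini point $z_0$ has a coherent neighbourhood in $\partial K$. After a rotation and a dilation, $z_0=z(0)$ and $h$ satisfies the assumptions of Lemma~\ref{lem:factor}, because near $0$ it is the Legendre transform of a function with positive Dini continuous second derivative. Choose $\delta$ as in the lemma, so small that $h''>0$ on $[-\delta,\delta]$.

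For a finite set of slopes $t\in(-\delta,\delta)$ define the matrices
\[
Q:=(\langle a(t),a(t')\rangle),\qquad R_s:=(\langle r(s)a(t),a(t')\rangle),\qquad G:=\one+Q+Q\circ Q+\cdots .
\]
Then $G\succeq\one$, its diagonal entries are at most $2$, and $Q+R_s\succeq0$. Hence
\[
G\circ(\one+R_s)=G\circ(\one-Q)+G\circ(Q+R_s)=\one+G\circ(Q+R_s)\succeq0 .
\]
By \eqref{eq:kraus}, $G\circ\ell_s(Z)\succeq0$ for $|s|\le\delta$. By Remark~\ref{rem:coh}~iii), the arc $\{z(t):|t|<\delta\}$ is coherent with constant $2$ for the larger set $K_1:=\bigcap_{|s|\le\delta}\{\ell_s\ge0\}$.

The sets $K_1$ and $K$ coincide near $z_0$, and the compact caps $K_1\cap\{\ell_0\le R\}$ shrink to $\{z_0\}$ as $R\to0$. Fix $R>0$ for which the cap is contained in $K$. Choose $\eta\in(0,\delta)$ such that $4\ell_0\le R$ on $E:=\{z(t):|t|<\eta\}$. Lemma~\ref{lem:cut} and Remark~\ref{rem:coh}~iii) give matrices that satisfy \eqref{eq:coh} for all $\ell$ non-negative on the cap. These include all $\ell\in\cA(K)$, so $E$ is coherent for $K$.
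\end{proof}

\section{Application II: Smooth convex sets that are not numerical ranges}\label{sec:sharp}

By an \emph{oval} we mean a compact convex set bounded by a $C^2$ curve of positive curvature. The next result shows that the Dini condition in Theorem~\ref{thm:dini} is the exact threshold.

\begin{theorem}\label{thm:sharp}
For a modulus of continuity $\omega$ the following are equivalent:
\begin{enumerate}
\item[\rm i)] every oval whose curvature has modulus of continuity $O(\omega)$ is the numerical range of an operator in a separable Hilbert space;
\item[\rm ii)] $\displaystyle\int_0^1\frac{\omega(r)}r\,{\rm d}r<\infty$.
\end{enumerate}
In particular, there are ovals that are not numerical ranges.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:dini} shows that ii) implies i). Suppose that ii) fails, so that $\omega_n:=\omega(3^{-n})$ satisfies $\sum_n\omega_n=\infty$. We dent a parabola in the gaps of the middle-third Cantor set $\cC\subset[0,1]$.

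Let $\mathcal Q_n$ be the set of the $2^n$ intervals of length $3^{-n}$ in the construction of $\cC$, and let $s_Q$ be the midpoint of $Q$. Fix $\phi\in C_0^\infty(-\frac16,\frac16)$ with $0\le\phi\le1=\phi(0)$, and put
\[
\psi(t):=\eps\sum_{n\ge0}\ \sum_{Q\in\mathcal Q_n}9^{-n}\omega_n\,\phi\big(3^n(t-s_Q)\big).
\]
The terms are supported in distinct gaps. So $\psi\in C^2(\R)$, and $\psi,\psi',\psi''$ vanish on $\cC$. Within a gap of generation $n$,
\[
|\psi''(t)-\psi''(t')|\le c\,\omega_n\min\{1,3^n|t-t'|\}\le c\,\omega(|t-t'|).
\]
Hence $\psi''$ has modulus of continuity $O(\omega)$ on $\R$. Take a $C^\infty$ oval with $h(t)=t^2/2$ on $[-1,2]$ and replace $h$ by $h-\psi$. For small $\eps>0$ this defines an oval $K$. Its radius of curvature at $z(t)$ is $(1+t^2)^{3/2}h''(t)$, with the new $h$, so its curvature has modulus of continuity $O(\omega)$. By \eqref{eq:kraus},
\begin{equation}\label{eq:dent}
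\ell_s\big(Z(z(t),z(t'))\big)=\tfrac12(s-t)(s-t')-\psi(s),\qquad t,t'\in\cC,\ s\in[0,1].
\end{equation}

Let $\nu$ be the natural probability measure on $\cC$. We show that $\nu(J)=0$ whenever $J\subset\cC$ and $z(J)$ is coherent. Then condition (b) of Theorem~\ref{thm:main} fails for $K$, and so does i).

Let $J\ne\emptyset$ and let $C$ be the coherence constant. Fix $N\in\N$, and form $F\subset J$ by choosing one point in each interval of $\mathcal Q_N$ that meets $J$. The outer measure of $J$ is then at most $2^{-N}|F|$. By Remark~\ref{rem:coh}~ii), the matrix $G$ in \eqref{eq:coh} is the Gram matrix of vectors $x_t$, $t\in F$, with $\|x_t\|^2\le C$ and $\langle x_t,e\rangle=1$, where $\|e\|\le1$. For $Q\in\mathcal Q_n$ with $n<N$ put
\[
d_Q:=\sum_{t\in F\cap Q}\operatorname{sgn}(s_Q-t)\,x_t .
\]
Test $G\circ\ell_{s_Q}(Z)\succeq0$ with the coefficients $c_t:=|s_Q-t|^{-1}\ge2\cdot3^n$, $t\in F\cap Q$. By \eqref{eq:dent},
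\[
\|d_Q\|^2\ge2\psi(s_Q)\Big\|\sum_{t\in F\cap Q}c_tx_t\Big\|^2\ge2\psi(s_Q)\Big(\sum_{t\in F\cap Q}c_t\Big)^2\ge8\eps\,\omega_n|F\cap Q|^2 .
\]
On the other hand, the $d_Q$ are the unnormalized Haar coefficients of the function on $\mathcal Q_N$ that equals $x_t$ on the interval containing $t\in F$ and $0$ elsewhere. Bessel's inequality and $\sum_{Q\in\mathcal Q_n}|F\cap Q|^2\ge2^{-n}|F|^2$ give
\[
C|F|\ge\sum_{n<N}2^{n-N}\sum_{Q\in\mathcal Q_n}\|d_Q\|^2\ge8\eps\,2^{-N}|F|^2\sum_{n<N}\omega_n .
\]
So $2^{-N}|F|\le C/(8\eps\sum_{n<N}\omega_n)$, which tends to $0$ as $N\to\infty$.
\end{proof}

The final example shows that no amount of differentiability compensates for curvature that vanishes on a large set.

\begin{example}\label{ex:smooth}
There is a compact convex set with $C^\infty$ boundary that is not a numerical range.

Let $d_0:=1$ and $d_{n+1}:=d_n/(n+5)$. Construct a Cantor set $\cC'\subset[0,1]$ by replacing each interval $[a,a+d_n]$ of generation $n$ by its two end intervals of length $d_{n+1}$. Let $f''$ be the sum, over all these intervals, of two non-negative smooth bumps of integral $\mu_n>0$, supported in
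\[
[a+d_{n+1},a+2d_{n+1}]\quad\text{and}\quad[a+d_n-2d_{n+1},a+d_n-d_{n+1}].
\]
Let $\mu_n\to0$ so fast that $f\in C^\infty$ and $\sum_{k>n}2^{k-n}\mu_k\le\mu_n$ for all $n$. Let $K$ be a compact convex set with $C^\infty$ boundary whose lower boundary contains the graph of $f$ over $[0,1]$. All but countably many points over $\cC'$ are regular.

Let $z,w$ be regular points over different end intervals of an interval of generation $n$. Let $\ell\in\cA(K)$ be the height above the line that contains the edge between the two bumps. Relative to this line, the tangents at $z$ and $w$ have slopes of opposite signs and of modulus between $\mu_n$ and $2\mu_n$. Hence
\[
\ell(z),\,\ell(w)\le4\mu_nd_{n+1},\qquad \ell(Z(z,w))\le\mu_n\big(5d_{n+1}-\tfrac12d_n\big),
\]
and so
\begin{equation}\label{eq:ratio}
|\ell(Z(z,w))|\ge\frac{n-5}8\,\sqrt{\ell(z)\ell(w)},\qquad \ell(Z(z,w))<0\quad\text{for } n>5 .
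\end{equation}

Suppose that infinitely many points over $\cC'$ form a coherent set with constant $C$. For every $n$, more than $2C$ of them lie over a single interval of generation $n$. Summing all entries of $G\succeq\one$ on a finite set of more than $2C$ such points, we find $z\ne w$ with $\re G_{zw}>1/2$. The corresponding $2\times2$ minor of $G\circ\ell(Z)$ gives $|\ell(Z(z,w))|\le2C\sqrt{\ell(z)\ell(w)}$ for all $\ell\in\cA(K)$. This contradicts \eqref{eq:ratio} for large $n$. Thus every coherent set contains only finitely many points over $\cC'$, and Theorem~\ref{thm:main} shows that $K$ is not a numerical range.
\end{example}

\end{document}
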